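\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\title{Salem polynomials of length five, by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McKee and Smyth showed that there are exactly $17$ Salem polynomials of length $5$.
We give a short proof, which reduces the problem to deciding whether one line meets a fixed convex set in the plane.
It needs no search and no numerical location of zeros.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

An algebraic integer $\tau>1$ is a \emph{Salem number} if its other conjugates lie in the closed unit disc and at least one of them is on the unit circle.
In that case $1/\tau$ is a conjugate, and every conjugate other than $\tau^{\pm1}$ is on the circle; see \cite{Smyth2015} for background.

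We use the terminology of McKee and Smyth \cite{McKeeSmyth2026}.
Thus a \emph{Salem polynomial} for $\tau$ is the minimal polynomial of $\tau$ times a product, possibly empty and possibly with repetitions, of cyclotomic polynomials $\Phi_d$.
The \emph{length} of $\sum a_jz^j$ is $\sum|a_j|$, and the \emph{shortness} of $\tau$ is the least length of a Salem polynomial for $\tau$.
For example, Lehmer's number $1.17628\dots$ has the Salem polynomial $z^{12}-z^7-z^6-z^5+1$, of length $5$.

No smaller length can occur.
Indeed, reversing the coefficients of a Salem polynomial changes it at most by a sign.
The monic integer polynomials of length $2$, $3$ or $4$ with this symmetry are $z^a\pm1$, $z^{2a}\pm z^a+1$ and $(z^a\pm1)(z^b\pm1)$, and all their zeros are roots of unity.

\subsection{Salem polynomials of length 5}
Put
\[
S_{n,k}(z)=z^{2n}-z^{2n-k}-z^n-z^k+1 .
\]
We prove the classification \cite[Theorem 1]{McKeeSmyth2026} in the following form.

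\begin{theorem}\label{T-main}
The Salem polynomials of length $5$ are the $S_{n,k}$ for which $1\le k<n$, $\gcd(n,k)=1$, and
\begin{equation}\label{E-three}
n\le 6\qquad\text{or}\qquad n+k\le 10\qquad\text{or}\qquad n+2k\le 12 .
\end{equation}
There are $17$ of them, and they give exactly $13$ Salem numbers of shortness $5$, as set out in Table \ref{Ta-list}.
\end{theorem}

We shall see that $S_{n,k}$, with $n$ and $k$ coprime, is a Salem polynomial exactly when the line $kx+(2n-k)y=2\pi$ meets the convex set
\[
K=\{(x,y)\in(0,\pi)^2:\ 4\sin x\sin y\ge1\}.
\]
Three points of $K$ give the three conditions in \eqref{E-three}, and one quadratic inequality excludes every other pair.
The results of \cite{McKeeSmyth2026} on length $6$ are not considered here.

\subsection{Earlier work}
The $17$ polynomials appear in the computations of El-Serafy and McKee \cite{El-SerafyMcKee2025}, which left open the possibility of further examples with $\tau$ very close to $1$.
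McKee and Smyth \cite[Section 3]{McKeeSmyth2026} ruled these out.
They write $z^{-n}S_{n,k}(z)+1$ on the unit circle as a product of two sines, and use B\'ezout's identity to find two nearby zeros with a small positive maximum between them.
Separate arguments for even $k$, for $k=1$ and for odd $k\ge3$ give $n\le13$.
This leaves $57$ coprime pairs, which they settle by a search.

We take from their proof the reduction to $S_{n,k}$, the product of sines, and the fact that such a product has a decreasing logarithmic derivative.
Our Lemma \ref{L-bound} refines their use of $\sin t\le t$.
The new step is to treat the two angles as independent variables, so that all the positive arches of the product, for all $n$ and $k$, become slices of one log-concave function.
This removes both the division into cases and the search.

Regarding a sparse polynomial as a specialisation of a polynomial in two variables is a familiar device in the study of Mahler measure; see Boyd and Mossinghoff \cite{BoydMossinghoff2005}.
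For such specialisations Stankov \cite{Stankov2022} finds the limiting proportion of zeros off the unit circle, whereas we need the exact number.
The only theorem we quote is Kronecker's \cite{Kronecker1857}: a monic integer polynomial with all its zeros on the unit circle is a product of polynomials $\Phi_d$.

\section{Preliminary results needed for the proof}

\begin{table}[ht]
\centering
\caption{The Salem numbers of shortness $5$ and their Salem polynomials of length $5$. The decimals, quoted from \cite{McKeeSmyth2026}, serve only as labels.}\label{Ta-list}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
$\tau$ & Minimal polynomial $M$ & Salem polynomials\\ \hline\hline
1.176280818 & $z^{10}+z^9-z^7-z^6-z^5-z^4-z^3+z+1$ & $S_{6,5}=M\Phi_6$,\ \ $S_{7,3}=M\Phi_{10}$\\ \hline
1.200026524 & $z^{14}-z^{11}-z^{10}+z^7-z^4-z^3+1$ & $S_{10,1}=M\Phi_6\Phi_{12}$\\ \hline
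1.202616744 & $z^{14}-z^{12}-z^7-z^2+1$ & $S_{7,2}=M$\\ \hline
1.216391661 & $z^{10}-z^6-z^5-z^4+1$ & $S_{5,4}=M$,\ \ $S_{9,1}=M\Phi_{10}\Phi_{12}$\\ \hline
1.230391434 & $z^{10}-z^7-z^5-z^3+1$ & $S_{5,3}=M$\\ \hline
1.236317932 & $z^{16}-z^{15}-z^8-z+1$ & $S_{8,1}=M$\\ \hline
1.261230961 & $z^{10}-z^8-z^5-z^2+1$ & $S_{5,2}=M$,\ \ $S_{7,1}=M\Phi_{10}$\\ \hline
1.280638156 & $z^8-z^5-z^4-z^3+1$ & $S_{4,3}=M$\\ \hline
1.293485953 & $z^{10}-z^8-z^7+z^5-z^3-z^2+1$ & $S_{6,1}=M\Phi_6$\\ \hline
1.337313210 & $z^{10}-z^9-z^5-z+1$ & $S_{5,1}=M$\\ \hline
1.401268368 & $z^6-z^4-z^3-z^2+1$ & $S_{3,2}=M$,\ \ $S_{4,1}=M\Phi_6$\\ \hline
1.506135680 & $z^6-z^5-z^3-z+1$ & $S_{3,1}=M$\\ \hline
1.722083806 & $z^4-z^3-z^2-z+1$ & $S_{2,1}=M$\\ \hline
\end{tabular}
\end{table}

We begin by turning the problem into a count of zeros.
Zeros are always counted with multiplicity.

\begin{lemma}\label{L-shape}
A polynomial is a Salem polynomial of length $5$ if and only if it is some $S_{n,k}$, with $1\le k<n$ and $\gcd(n,k)=1$, that has $2n-2$ zeros on the unit circle.
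\end{lemma}

\begin{proof}
Let $S$ be a Salem polynomial of length $5$.
Then $S(1)$ is odd, so reversing the coefficients cannot change the sign of $S$, and the coefficients are symmetric.
Also $S(1)<0$, since $S$ is monic with just one zero $\tau$ in $(1,\infty)$.
The outer coefficients are both $1$, so the others are nonpositive with sum $-3$.
By symmetry, $S=S_{n,k}$ with $1\le k\le n$.
As $S$ has at least $\gcd(n,k)$ zeros of modulus $\tau$, we have $\gcd(n,k)=1$.
Finally $k\ne n$, because $S_{1,1}=z^2-3z+1$ has no zero on the unit circle.

Conversely, suppose that $1\le k<n$ and that $S_{n,k}$ has $2n-2$ zeros on the circle.
Since $S_{n,k}(1)<0<S_{n,k}(2)$, the other two are $\tau$ and $1/\tau$ for some $\tau\in(1,2)$.
The conjugates of the unit $\tau$ have product $\pm1$, so they include $1/\tau$.
There must be further conjugates, since $\tau+1/\tau\in(2,\frac52)$ is not an integer.
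So $\tau$ is a Salem number, and Kronecker's theorem applies to the quotient of $S_{n,k}$ by the minimal polynomial of $\tau$.
\end{proof}

From now on $1\le k<n$ and $\gcd(n,k)=1$.
We put $m=n-k$, so that
\begin{equation}\label{E-circle}
e^{-in\theta}S_{n,k}(e^{i\theta})=2\cos n\theta-2\cos m\theta-1 .
\end{equation}
On the square $Q=(0,\pi)^2$ we use both the coordinates $x,y$ and the coordinates $u=x-y$, $v=x+y$.
In the latter, $Q$ is given by $|u|<v<2\pi-|u|$.
Define
\[
F=4\sin x\sin y=2\cos u-2\cos v,\qquad L=kx+(2n-k)y=nv-mu .
\]
Since $(\log\sin t)''=-1/\sin^2t$, the function $\log F$ has negative second derivative along every line segment in $Q$.
In particular $K=\{F\ge1\}$ is convex.

\begin{prop}\label{P-line}
The polynomial $S_{n,k}$ is a Salem polynomial if and only if $L\le2\pi$ at some point of $K$.
\end{prop}

\begin{proof}
We claim that the congruences
\begin{equation}\label{E-match}
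u\equiv n\theta,\qquad v\equiv m\theta\pmod{2\pi}
\end{equation}
give a bijection between the zeros $e^{i\theta}$ of $S_{n,k}$ on the unit circle and the points of $Q$ at which $F=1$ and $L\in2\pi\mathbb Z$.
Given a zero, solve \eqref{E-match} with $u\in(-\pi,\pi]$ and $v\in[0,2\pi)$, the only choice that could lie in $Q$.
Then $2\cos u-2\cos v=1$ by \eqref{E-circle}.
So $\cos u>\cos v$, which puts the point in $Q$, and clearly $nv-mu\in2\pi\mathbb Z$.
Conversely, if $nv\equiv mu$, then \eqref{E-match} has the unique solution $\theta\equiv au+bv$, where $a,b$ are integers with $an+bm=1$; and this gives a zero if $F=1$.
The claim follows.
Replacing $\theta$ by $\theta+t$ moves $(u,v)$ to $(u+nt,v+mt)$, along a line on which $L$ is constant.
So the multiplicity of a zero is the order of vanishing of $F-1$ along that line.

Since $L(Q)=(0,2n\pi)$, the lines concerned are $L=2\pi r$ for $r=1,\dots,n-1$.
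Each meets $Q$ in a segment, on which $\log F$ has negative second derivative and tends to $-\infty$ at both ends.
A line therefore contributes exactly two zeros if it meets $K$, and none otherwise.
By Lemma \ref{L-shape}, $S_{n,k}$ is a Salem polynomial if and only if $L(K)$ contains all of $2\pi,4\pi,\dots,2(n-1)\pi$.
But $K$ is convex and symmetric about $(x,y)=(\frac\pi2,\frac\pi2)$, so $L(K)$ is an interval symmetric about $n\pi$.
It contains all these numbers precisely when it contains a number that is at most $2\pi$.
\end{proof}

To bound $L$ from below, we enclose $K$ in one branch of a hyperbola.

\begin{lemma}\label{L-bound}
If $L\le2\pi$ at some point of $K$, then $N(n,k):=2n^2+11k(2n-k)<472$.
\end{lemma}

\begin{proof}
For $0<t<\pi$ we have
\[
\Bigl(1+\frac{t^2}6\Bigr)\frac{\sin t}{t}
\le\Bigl(1+\frac{t^2}6\Bigr)\Bigl(1-\frac{t^2}6+\frac{t^4}{120}\Bigr)
=1-\frac{t^4(14-t^2)}{720}<1 .
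\]
Hence, on $K$,
\[
v^2-u^2=4xy\ge\frac{x}{\sin x}\cdot\frac{y}{\sin y}>1+\frac{x^2+y^2}{6}=1+\frac{u^2+v^2}{12},
\]
that is, $11v^2-13u^2>12$.
Now $N(n,k)=13n^2-11m^2>0$, and Brahmagupta's identity gives
\[
143(nv-mu)^2=(13n^2-11m^2)(11v^2-13u^2)+(13nu-11mv)^2>12N(n,k).
\]
If $0<L\le2\pi$, then $N(n,k)<143\pi^2/3<472$, as $\pi^2<9.9$.
\end{proof}

\section{Proof of Theorem \ref{T-main}}

The classical identities
\[
2\cos0-2\cos\frac\pi3\;=\;2\cos\frac\pi5-2\cos\frac{2\pi}5\;=\;2\cos\frac\pi3-2\cos\frac\pi2\;=\;1
\]
show that $K$ contains the points $(x,y)=(\frac\pi6,\frac\pi6)$, $(\frac{3\pi}{10},\frac\pi{10})$ and $(\frac{5\pi}{12},\frac\pi{12})$.
The values of $L$ there are
\[
\frac{n\pi}3,\qquad\frac{(n+k)\pi}5,\qquad\frac{(n+2k)\pi}6 .
\]
If \eqref{E-three} holds, one of these is at most $2\pi$, and $S_{n,k}$ is a Salem polynomial by Proposition \ref{P-line}.

If \eqref{E-three} fails, then $(n,k)$ is at least as large, in both coordinates, as one of $(11,1)$, $(9,2)$, $(8,3)$, $(7,4)$.
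At these pairs $N$ equals $473$, $514$, $557$, $538$, and $N$ increases in each variable in the range $k<n$.
By Lemma \ref{L-bound} and Proposition \ref{P-line}, $S_{n,k}$ is not a Salem polynomial.

By Lemma \ref{L-shape} there are no other polynomials to consider, so the classification is complete.
The coprime pairs satisfying \eqref{E-three} are the following $17$:
\[
(2,1),(3,1),\dots,(10,1);\quad (3,2),(5,2),(7,2);\quad (4,3),(5,3),(7,3);\quad (5,4);\quad (6,5).
\]
Factorising these polynomials gives Table \ref{Ta-list}; the next section shows how to do this by hand.
Exactly $13$ different minimal polynomials occur, and so there are $13$ Salem numbers of shortness $5$.
\qed

\section{The minimal polynomials of the Salem numbers of shortness 5}

To factorise a Salem polynomial we need only find its cyclotomic factors.
For $S_{n,k}$ these could be read off from the work of Conway and Jones \cite{ConwayJones1976} on rational sums of cosines, but there is a quick direct argument.

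Let $\zeta$ be a root of unity with $S_{n,k}(\zeta)=0$, and let $q$ be the order of $\zeta^n$.
The equation
\begin{equation}\label{E-zeta}
\zeta^n+\zeta^{-n}=1+\zeta^m+\zeta^{-m}
\end{equation}
and its conjugates show that every primitive $q$th root of unity has real part at least $-\frac12$.
So no integer strictly between $q/3$ and $2q/3$ is coprime to $q$.
Hence $q\ne2$, and trying $(q-1)/2$ for odd $q$, $q/2-1$ for $4\mid q$, and $q/2-2$ otherwise, we find that $q$ is $1$, $3$, $4$, $6$ or $10$.
By \eqref{E-zeta} the order of $\zeta^m$ is then $6$, $2$, $3$, $4$ or $5$ respectively.
As $\gcd(n,m)=1$, the order $d$ of $\zeta$ is $6$, $10$ or $12$.

Putting $\theta=2\pi/d$ in \eqref{E-circle} gives the following conditions on the coprime integers $n$ and $m$, with the signs independent.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}
\hline
d & (n,m)\bmod d\ \text{ for which }\Phi_d\mid S_{n,k} & \text{Cases among the $17$}\\ \hline
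6 & (0,\pm1),\ (\pm2,3) & S_{4,1},\ S_{6,1},\ S_{6,5},\ S_{10,1}\\
10 & (\pm1,\pm2),\ (\pm3,\pm4) & S_{7,1},\ S_{7,3},\ S_{9,1}\\
12 & (\pm2,\pm3),\ (\pm3,\pm4) & S_{9,1},\ S_{10,1}\\ \hline
\end{array}
\]
A repeated factor would require $n\sin n\theta=m\sin m\theta$.
This is impossible, since for $d=6$ exactly one of the two sines vanishes, while for $d=10$ and $d=12$ their ratio is irrational.
Dividing out the factors just listed therefore leaves the minimal polynomials, which are those in Table \ref{Ta-list}.

The result agrees with \cite[Table 1]{McKeeSmyth2026} apart from one misprint there: the cyclotomic factor of $S_{9,1}$ is $\Phi_{10}\Phi_{12}$, not $\Phi_6\Phi_{12}$.

\end{document}
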